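\documentclass[10pt]{amsart}
\usepackage[margin=1.25in,letterpaper]{geometry}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Symm{\mathfrak{S}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\bs{\mathbf{s}}
\newcommand\bt{\mathbf{t}}
\newcommand\ctop{c_{\mathrm{top}}}

\begin{document}

\title[Hurwitz orbits in complex reflection groups]{A uniform proof of the Lewis--Reiner conjecture on Hurwitz orbits in complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every well generated complex reflection group, the Hurwitz orbit of a reflection factorization of a Coxeter element is determined by its multiset of conjugacy classes. The proof is uniform, and the result extends to regular elements whose order is the largest degree. We also classify the Hurwitz orbits of all tuples of reflections in the infinite family $G(d,p,n)$.
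\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a union of conjugacy classes in a group $G$, and write $x^y:=y^{-1}xy$. The \emph{Hurwitz moves}
\[
\sigma_i\colon(\ldots,\;t_i,\;t_{i+1},\;\ldots)\longmapsto(\ldots,\;t_{i+1},\;t_i^{\,t_{i+1}},\;\ldots)
\]
generate an action of the $m$-strand braid group on $T^m$, and tuples in the same orbit are called \emph{Hurwitz equivalent}. Equivalent tuples have the same product, generate the same subgroup $K$, and have the same multiset of $K$-conjugacy classes. Lewis and Reiner \cite[Conj.~6.3]{LR} conjectured that conjugacy classes alone separate the orbits when $T$ is the set of reflections in a well generated complex reflection group and the product is a Coxeter element. Lewis \cite{Lewis} established this for $G(d,1,n)$ and $G(d,d,n)$. We prove the whole conjecture, in a form that also applies to some groups that are not well generated.

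\begin{main}
Let $G$ be an irreducible complex reflection group, and let $c$ be a regular element whose order is the largest degree of $G$. Then two reflection factorizations of $c$ are Hurwitz equivalent if and only if their multisets of conjugacy classes agree. In particular, this holds for every Coxeter element of every well generated complex reflection group.
\end{main}

For well generated groups the argument treats all groups at once and uses no computer. Our second result removes the hypothesis on the product from the theorem of \cite{Lewis}. It confirms, for the infinite family, the broader conjecture made in \cite[\S5]{Lewis}.

\begin{theorem}\label{thm:family}
Two tuples of reflections in $G(d,p,n)$ are Hurwitz equivalent if and only if they have the same product, generate the same subgroup $K$, and have the same multiset of $K$-conjugacy classes.
\end{theorem}

Section~\ref{sec:context} reviews earlier work, and Section~\ref{sec:CRG} sets up the geometric objects we need. The Main Theorem is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:family} in Section~\ref{sec:family}. Section~\ref{sec:exceptional} describes what remains open in the exceptional groups.

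\section{Context and background}\label{sec:context}

The orbits are completely understood in symmetric and dihedral groups. We use the following two results in Section~\ref{sec:family}.

\begin{theorem}[{Kluitmann \cite[Thm.~1]{Kluitmann}}]\label{thm:K}
Two tuples of transpositions that generate $\Symm_n$ and have the same length and product are Hurwitz equivalent.
\end{theorem}

\begin{theorem}[Berger \cite{Berger}]\label{thm:B}
Theorem~\ref{thm:family} holds for the dihedral groups $G(d,d,2)$.
\end{theorem}

Bessis \cite[Prop.~7.6]{Bessis} showed, case by case, that the shortest reflection factorizations of a Coxeter element in a well generated group form one orbit. For longer factorizations, the Lewis--Reiner conjecture was known for real groups \cite{LR}, for $G(d,1,n)$ and $G(d,d,n)$ \cite{Lewis}, for $G_4$ and $G_5$ \cite{Peterson}, and for $G_6$ \cite{GLRS}. Wegener and Yahiatene \cite{WY} proved its analogue for arbitrary Coxeter groups. Our proof of the Main Theorem does not rely on these results, and it recovers that of Bessis (Remark~\ref{rmk:Bessis}).

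The conjecture of \cite[\S5]{Lewis} asserts that Theorem~\ref{thm:family} is true in every complex reflection group. It has been proved for shortest factorizations in $G(d,p,n)$ by Lewis and Wang \cite{LW}, for $G_7$ by Minnick, Pirillo, Racile and Wang \cite{MPRW}, and for parabolic quasi-Coxeter elements in real groups by Douvropoulos and Lewis \cite{DL}. Recently Wegener \cite{Wegener} settled types $B$ and $D$, which is the case $d=2$ of Theorem~\ref{thm:family}.

Several of our tools are borrowed. The family of lines in Section~\ref{sec:lines} is that of Looijenga \cite{Looijenga} and Bessis \cite{Bessis}. Viewing the obstruction to the existence of a meromorphic function as a section of a dual Hodge bundle is an idea of Ekedahl, Lando, Shapiro and Vainshtein \cite{ELSV}. We combine it with Mumford's relation \cite{Mumford}, in the equivariant form of \cite{BGP}, to show that \emph{every} Hurwitz orbit degenerates to a generic line of the family. Cabling is used as in \cite{Lewis}. In Section~\ref{sec:family} we lift braids from $\Symm_n$, as do \cite{Lewis,LW,Wegener}.

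\section{Complex reflection groups}\label{sec:CRG}

\subsection{Degrees, regular elements, Coxeter elements}

A general reference is \cite{LT}. Let $G\subset GL(V)$ be an irreducible complex reflection group with $\dim V=n$, and fix an invariant Hermitian form. Let $T$ be its set of reflections and $\cA$ its set of reflecting hyperplanes. The pointwise stabilizer of $H\in\cA$ is cyclic, of order $e_H$, and its generator of determinant $\exp(2\pi i/e_H)$ is called \emph{distinguished}. Each reflection is uniquely of the form $s^a$, with $s$ distinguished and $a$ a nonzero residue modulo the order of $s$. Specifying its conjugacy class is the same as specifying $a$ and the $G$-orbit of its hyperplane. By Steinberg's theorem, the stabilizer of a vector is generated by the reflections that fix it. A vector on no reflecting hyperplane is \emph{regular}.

Let $f_1,\ldots,f_n$ be homogeneous basic invariants, of \emph{degrees} $d_1\le\cdots\le d_n$. The map $f=(f_1,\ldots,f_n)\colon V\to\CC^n$ is the quotient by $G$. Set
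\[
h:=d_n,\qquad N:=\frac{|T|+|\cA|}{h}=\frac1h\sum_{H\in\cA}e_H .
\]
An element $c$ is \emph{regular} if $cv=\zeta v$ for some regular vector $v$. Then $c$ and $\zeta$ have the same order, and the eigenvalues of $c$ are the numbers $\zeta^{1-d_i}$ \cite[Thm.~4.2]{Springer}. The group $G$ is \emph{well generated} if it is generated by $n$ reflections. It is standard that in this case $N=n$ and there are regular elements of order $h$; these are the \emph{Coxeter elements} (see \cite{Bessis,RRS}).

\begin{remark}\label{rmk:reductions}
In a reducible group, a Coxeter element is a product of Coxeter elements of the components. Reflections in different components commute, so the last assertion of the Main Theorem reduces to the irreducible case. If $n=1$ then $G$ is abelian and the theorem is obvious. Finally, applying an automorphism of the field $\CC$ to all matrix entries carries $G$ isomorphically to a reflection group with the same degrees, and preserves reflections and regular elements. So we may assume that $\zeta=\exp(2\pi i/h)$.
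\end{remark}

Until the end of Section~\ref{sec:proof}, we assume that $n\ge2$ and that $cv=\zeta v$, with $v$ regular and $\zeta=\exp(2\pi i/h)$. Since $2\le d_i\le h$, no eigenvalue of $c$ equals $1$:
\begin{equation}\label{eq:nofix}
V^c=0 .
\end{equation}
In particular, every reflection factorization of $c$ has at least $n$ factors.

\subsection{Lines in the orbit space}\label{sec:lines}

We have $f_i(v)=f_i(cv)=\zeta^{d_i}f_i(v)$, so $f_i(v)=0$ when $d_i<h$. After a linear change among the invariants of degree $h$, we may assume that $f(v)=(0,\ldots,0,1)$. Write points of $\CC^n$ as $(y,z)$, with $y\in Y:=\CC^{n-1}$ and $z\in\CC$.

Let $\alpha_H$ be a linear form defining $H$. For each orbit $\cC\subseteq\cA$ there is an irreducible polynomial $\Delta_\cC$ with $\Delta_\cC\circ f=\prod_{H\in\cC}\alpha_H^{e_H}$. It is weighted homogeneous and $\Delta_\cC(0,1)\ne0$, so we may scale it to be monic in $z$. The \emph{discriminant} $\Delta:=\prod_\cC\Delta_\cC$ is then squarefree and monic of degree $N$ in $z$. Hence
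\[
Y^\circ:=\{y\in Y:\Delta(y,\cdot)\text{ has $N$ distinct roots}\}
\]
is the complement of a hypersurface, and so is connected.

If $x\in V$ lies on two or more reflecting hyperplanes, then $d\Delta$ vanishes at $f(x)$. Indeed, $V/G$ is locally $V/G_x$, and the discriminant of $G_x$ has no linear term because its degree exceeds every degree of $G_x$. Therefore:
\begin{equation}\label{eq:simple}
\text{if $y\in Y^\circ$, $\Delta(y,z)=0$ and $f(x)=(y,z)$, then $x$ lies on exactly one $H\in\cA$.}
\end{equation}

Let $\varphi$ be the local inverse of $f$ with $\varphi(0,1)=v$. For large real $z$, put
\[
u_y(z):=z^{1/h}\,\varphi\big(y_1z^{-d_1/h},\ldots,y_{n-1}z^{-d_{n-1}/h},1\big).
\]
This is the unique solution of $f(u)=(y,z)$ with $z^{-1/h}u\to v$ as $z\to+\infty$. Analytic continuation along a loop $\gamma$ avoiding the roots of $\Delta(y,\cdot)$ turns $u_y$ into $\rho_y(\gamma)u_y$ for some $\rho_y(\gamma)\in G$. With loops composed from left to right, $\rho_y$ is a homomorphism. A large counterclockwise circle multiplies $z^{1/h}$ by $\zeta$, so its image is $c$.

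A \emph{geometric basis} for a punctured plane is a system of noncrossing loops, based near $\infty$, that go counterclockwise around one puncture each and whose product is the large circle. Any two geometric bases differ by Hurwitz moves. If $y\in Y^\circ$ and $z_0$ is a root of $\Delta(y,\cdot)$, then by \eqref{eq:simple} a branch of $u_y$ near $z_0$ approaches a single hyperplane $H$, and $\alpha_H(u_y)^{e_H}$ has a simple zero at $z_0$. The local monodromy is therefore the distinguished reflection of $H$. Thus $\rho_y$ sends each geometric basis to a factorization of $c$ into $N$ distinguished reflections. As $Y^\circ$ is connected, all these factorizations are Hurwitz equivalent. We fix one of them,
\[
\bs=(s_1,\ldots,s_N),
\]
and let $I_\cC$ be the set of indices $i$ for which the hyperplane of $s_i$ is in $\cC$. Call $\{i,j\}$ an \emph{odd pair} if some braid brings strands $i$ and $j$ of $\bs$ to adjacent positions, where they carry a pair $(s,t)$ fixed by an odd power of the Hurwitz move $\sigma$. In that case $s_i$ and $s_j$ are conjugate.

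The next lemma rests on the finiteness of the Lyashko--Looijenga map \cite[\S5]{Bessis}; compare also \cite{Ripoll}. We include a proof.

\begin{lemma}\label{lem:strands}
Let $\cC$ be an orbit of hyperplanes, with $e_H=e$ for $H\in\cC$.
\begin{enumerate}[\upshape(a)]
\item We have $|I_\cC|=e|\cC|/h$, and the $s_i$ with $i\in I_\cC$ are conjugate in $\langle s_1,\ldots,s_N\rangle$.
\item If $N=n$, then the odd pairs in $I_\cC$ form a connected graph on $I_\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots of $\Delta_\cC(y,\cdot)$ form an unramified cover of $Y^\circ$ of degree $e|\cC|/h$. It is connected, being Zariski open in an irreducible hypersurface. So $\pi_1(Y^\circ)$ permutes $I_\cC$ transitively. A loop in $Y^\circ$ moves the roots along a braid, and this braid fixes $\bs$ because $\rho_y$ depends only on $y$. Part (a) follows.

Now let $N=n$. Translate the roots of $\Delta(y,\cdot)$ to have sum $0$; the coefficients of the resulting polynomial define a weighted homogeneous map $Y\to\CC^{n-1}$. Suppose that $y$ maps to $0$, so that $\Delta(y,\cdot)$ has a single root $z_0$. As $z\to z_0$, the function $u_y$ tends to a point of $f^{-1}(y,z_0)$ fixed by the monodromy $c$. By \eqref{eq:nofix} this point is $0$, so $y=0$. Hence the map is finite.

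It follows that the locus where $\Delta(y,\cdot)$ has at most $n-2$ distinct roots has codimension at least $2$. So exactly two roots collide at a general point of any component of $Y\smallsetminus Y^\circ$. The group $\pi_1(Y^\circ)$ is generated by meridians around such points. Each meridian gives a braid that fixes $\bs$ and is conjugate to a power of some $\sigma_j$, so its permutation is either trivial or the transposition of an odd pair. Transitivity now gives (b).
\end{proof}

\subsection{Admissible covers}\label{sec:covers}

Let $\bt=(t_1,\ldots,t_m)$ be any reflection factorization of $c$, and put $K=\langle t_1,\ldots,t_m\rangle$. By the Riemann existence theorem, $\bt$ is the monodromy of a connected $K$-Galois cover of $\PP^1$ branched at points $p_1,\ldots,p_m\in\CC$ and $p_\infty=\infty$, computed from a geometric basis and a base sheet. The base sheet singles out a point $x_\infty$ over $\infty$, with stabilizer $\langle c\rangle$. The local coordinate $\eta=z^{-1/h}$ at this point satisfies
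\begin{equation}\label{eq:eta}
\eta(cx)=\zeta^{-1}\eta(x).
\end{equation}
Choosing another sheet at $x_\infty$ conjugates $\bt$ by a power of $c$, which is also the effect of a power of the full twist. So the cover together with $x_\infty$ determines the Hurwitz orbit of $\bt$, and this orbit is constant in connected families.

The moduli stack of pointed admissible $K$-covers is a smooth Deligne--Mumford stack that is flat, proper and quasi-finite over $\overline M_{0,m+1}$ (\cite{ACV} and \cite[Thm.~2.4]{JKK}). Take the component containing our cover, and apply Chow's lemma \cite[Thm.~4.12]{DM} and resolution of singularities. We obtain an irreducible smooth projective variety $B$ of dimension $m-2$, mapping onto $\overline M_{0,m+1}$, and a family
\[
\pi\colon X\longrightarrow B
\]
of connected nodal curves with a $K$-action and a section $x_\infty$. The quotient $C=X/K$ is the family of stable rational curves marked by $p_1,\ldots,p_m,p_\infty$. The fibers over a dense open set $B^\circ$ are smooth, and all of them give the Hurwitz orbit of $\bt$. We need three standard facts about this family.

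\smallskip\noindent\emph{Degeneration.} For $b\in B$, let $C_b^0$ be the component of $C_b$ containing $p_\infty$, and let $w_1,\ldots,w_r$ be its other marked points and nodes. The \emph{tail} at $w_j$ is the tree of components attached there, or the point $w_j$ itself if it is marked. For $b'\in B^\circ$ near $b$, there is a map $C_{b'}\to C_b$ that pinches one circle to each node and is an orientation-preserving homeomorphism elsewhere. It lifts to a continuous $K$-equivariant map $X_{b'}\to X_b$ respecting $x_\infty$. The preimage in $C_{b'}$ of a tail is a closed disk or a marked point.

\smallskip\noindent\emph{Kapranov's map} \cite{Kapranov}. Choose an affine coordinate on $C_b^0\smallsetminus\{p_\infty\}$, and put $z_i=w_j$ when $p_i$ lies on the tail at $w_j$. Then $b\mapsto(z_1,\ldots,z_m)$ defines a surjective morphism
\[
\kappa\colon B\longrightarrow\PP\big(\CC^m/\CC(1,\ldots,1)\big)=\PP^{m-2},
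\]
and $\kappa^*\cO(1)$ is the cotangent line bundle of $C$ at $p_\infty$. If $L$ is the cotangent line bundle of $X$ at $x_\infty$, then $\kappa^*\cO(1)\cong L^{\otimes h}$. Hence
\begin{equation}\label{eq:big}
c_1(L)^{m-2}\ne0\quad\text{in }H^*(B,\QQ).
\end{equation}

\smallskip\noindent\emph{Mumford's relation} \cite[Prop.~3.2]{BGP}. For a flat family of prestable curves with an action of a finite group, each isotypic summand of the vector bundle $\pi_*\omega_\pi\oplus R^1\pi_*\cO_X$ has total Chern class $1$ in rational cohomology. Consequently the bundles
\[
F:=(V\otimes R^1\pi_*\cO_X)^K,\qquad F':=(V\otimes\pi_*\omega_\pi)^K
\]
satisfy
\begin{equation}\label{eq:Mumford}
c_i(F\oplus F')=0\quad\text{in $H^*(B,\QQ)$ for all }i>0.
\end{equation}

\section{Proof of the main result}\label{sec:proof}

Suppose that a tuple is cut into consecutive blocks. Any braid acting on the tuple of block products is induced by a braid acting on the original tuple, which moves each block as a unit and conjugates its entries by a common element. This is \emph{cabling}. A block with product $1$ can cross another entry without altering it, and we may choose whether or not the block is conjugated in the process. This gives a familiar principle (compare \cite{LR,WY}):
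\begin{equation}\label{eq:pair}
\parbox{0.82\textwidth}{\emph{A block with product $1$ can be moved anywhere, and conjugated by any element of the subgroup generated by the other entries, while those entries stay unchanged.}}
\end{equation}

A \emph{refinement} of a tuple of distinguished reflections is obtained by replacing each entry $s$ with a block of nontrivial powers of $s$ whose product is $s$. The heart of the proof is the following lemma.

\begin{lemma}\label{lem:key}
Every reflection factorization $\bt$ of $c$ is Hurwitz equivalent to a refinement of $\bs$.
\end{lemma}

\begin{proof}
We use the family of Section~\ref{sec:covers}, and look for a fiber on which one of the functions $u_y$, with $y\in Y^\circ$, is single valued.

\smallskip\noindent\emph{Step 1: the obstruction.}
Let $D\subset X$ be the union of the $K$-translates of the section $x_\infty$. From the sequence $0\to\cO_X\to\cO_X(D)\to\cO_D(D)\to0$ we obtain a connecting map
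\[
\big(V\otimes\pi_*\cO_D(D)\big)^K\longrightarrow F .
\]
The restriction of $\cO_D(D)$ to $x_\infty$ is $L^{-1}$. By \eqref{eq:eta}, the polar part $v/\eta$ is $\langle c\rangle$-equivariant. Translating it over $D$ therefore embeds $v\otimes L^{-1}$ in the source of the connecting map. The composite $L^{-1}\to F$ is a section $\xi$ of $F\otimes L$.

This construction commutes with restriction to fibers. So if $\xi(b)=0$, there is a $K$-equivariant $V$-valued function $u$ on $X_b$ that is regular away from $D$, including at the nodes, and has polar part $v/\eta$ at $x_\infty$.

\smallskip\noindent\emph{Step 2: the obstruction has many zeros.}
For $b\in B^\circ$, the rank of $F\oplus F'$ is the dimension of $(V\otimes H^1(X_b,\CC))^K$. The alternating sum of the dimensions of $(V\otimes H^k(X_b,\CC))^K$ is the Euler characteristic of a constructible sheaf on $\PP^1$ with stalk $V^{g}$ at a point of local monodromy $g$. By \eqref{eq:nofix}, it equals
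\[
2n-\sum_{i=1}^m\operatorname{codim}V^{t_i}-\operatorname{codim}V^c=n-m .
\]
The terms with $k=0,2$ vanish because $V^K=0$. So $F\oplus F'$ has rank $m-n$, and \eqref{eq:Mumford} gives
\[
\ctop(F\otimes L)\,\ctop(F'\otimes L)=\sum_{i}c_i(F\oplus F')\,c_1(L)^{m-n-i}=c_1(L)^{m-n}.
\]
Multiplying by $c_1(L)^{n-2}$ and using \eqref{eq:big}, we find that
\[
\ctop(F\otimes L)\,c_1(L)^{n-2}\ne0 .
\]
Thus every section of $(F\otimes L)\oplus\kappa^*\cO(1)^{\oplus(n-2)}$ has a zero. In particular, for every linear subspace $\Lambda\subseteq\PP^{m-2}$ of codimension $n-2$, there is a point $b$ with $\xi(b)=0$ and $\kappa(b)\in\Lambda$.

Consider the variety of all $(y,z_1,\ldots,z_m)$ with $y\notin Y^\circ$ and $\Delta(y,z_i)=0$ for every $i$. It is finite over $Y\smallsetminus Y^\circ$, so it has dimension $n-2$. By homogeneity its image in $\CC^m/\CC(1,\ldots,1)$ is a cone. The closure $E\subset\PP^{m-2}$ of the projectivized cone has dimension at most $n-3$, and is empty if $n=2$. Taking $\Lambda$ disjoint from $E$, we obtain a point $b\in B$ with
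\[
\xi(b)=0\qquad\text{and}\qquad\kappa(b)\notin E .
\]
Fix this point, and let $u$ be a function on $X_b$ as in Step 1.

\smallskip\noindent\emph{Step 3: the function $u$ parametrizes a line.}
Each $f_i(u)$ is $K$-invariant, so it descends to a polynomial on the affine line $C_b^0\smallsetminus\{p_\infty\}$. At $x_\infty$ we have $f_i(u)=f_i(v)\eta^{-d_i}+O(\eta^{1-d_i})$, whereas an affine coordinate has a pole of order $h$. Since $d_i\le h$ and $f(v)=(0,1)$, the polynomial $f_i(u)$ is a constant $y_i$ for $i<n$, and $f_n(u)$ has degree one. Take $z=f_n(u)$ as the coordinate on $C_b^0$, so that $f(u)=(y,z)$.

On one of the $h$ sheets at $x_\infty$ we have $z^{-1/h}u\to v$ as $z\to+\infty$, and hence $u=u_y$. Use this as the base sheet. Since $u$ is equivariant and $u_y(z)$ is regular for large $z$, the monodromy of the cover of $C_b^0$ agrees with $\rho_y$.

\smallskip\noindent\emph{Step 4: reading off the factorization.}
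Number the $w_j$ according to a geometric basis $\gamma_1,\ldots,\gamma_r$ for $\CC\smallsetminus\{w_1,\ldots,w_r\}$. Transfer this basis to a nearby smooth curve $C_{b'}$, where $\gamma_j$ surrounds the preimage of the $j$th tail, and subdivide $\gamma_j$ into loops around the marked points inside it. The monodromy of the resulting geometric basis is a tuple $\bt'$ that is Hurwitz equivalent to $\bt$. It consists of $r$ nonempty blocks, and the product of the $j$th block is the monodromy of $\gamma_j$.

Lifting the path by which $\gamma_j$ approaches $w_j$ leads to a connected component $Z_j\subset X_b$ of the preimage of the $j$th tail. The loops of the $j$th block use this same path and otherwise stay in a small neighborhood of the preimage of the tail. So every entry of the block stabilizes $Z_j$. Now $Z_j$ is complete and connected, and $u$ has no pole on it. Hence $u$ takes a constant value $v_j$ on $Z_j$. By equivariance, \emph{every entry of the $j$th block fixes $v_j$}.

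In particular $v_j$ is not regular, and $f(v_j)=(y,w_j)$, so each $w_j$ is a root of $\Delta(y,\cdot)$. Since $\kappa(b)\notin E$, it follows that $y\in Y^\circ$. Then $\rho_y$ is nontrivial around every root, so the $w_j$ are all the roots and $r=N$. The block products $\rho_y(\gamma_1),\ldots,\rho_y(\gamma_N)$ therefore form a tuple equivalent to $\bs$. By \eqref{eq:simple}, each $v_j$ lies on only one reflecting hyperplane, so the entries of the $j$th block are powers of the distinguished reflection $\rho_y(\gamma_j)$. Thus $\bt'$ refines a tuple equivalent to $\bs$, and cabling turns it into a refinement of $\bs$.
\end{proof}

\begin{remark}\label{rmk:Bessis}
By Lemma~\ref{lem:key}, the shortest reflection factorizations of $c$ have length $N$ and are all equivalent to $\bs$. For well generated groups this is the transitivity theorem of Bessis.
\end{remark}

Entries within a block commute. So, up to equivalence, a refinement of $\bs$ is described by multisets $M_1,\ldots,M_N$ of exponents, where $M_i$ consists of nonzero residues modulo the order of $s_i$ and has sum $1$. The multiset of conjugacy classes records exactly the multiset unions $\bigsqcup_{i\in I_\cC}M_i$.

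Fix an orbit $\cC$, with $e_H=e$ for $H\in\cC$, and suppose that $|I_\cC|\ge2$. To complete the proof it is enough to show that the $M_i$ with $i\in I_\cC$ can be replaced by any other multisets of sum $1$ with the same union, without changing the remaining blocks.

\subsection{Reflections of order two}

Let $e=2$ and choose $i_0\in I_\cC$. Each block indexed by $i\in I_\cC$ consists of an odd number of copies of $s_i$. If a pair $(s_i,s_i)$ is deleted, the other entries still generate $\langle s_1,\ldots,s_N\rangle$. By \eqref{eq:pair} and Lemma~\ref{lem:strands}(a), we may therefore convert this pair to $(s_{i_0},s_{i_0})$ and move it into block $i_0$. Repeating this, we reach the unique distribution with $M_i=\{1\}$ for all $i\in I_\cC\smallsetminus\{i_0\}$.

\subsection{Reflections of higher order}

Let $e\ge3$. This case does not arise unless $G$ is well generated. Indeed, among the other irreducible groups, $G_{12}$, $G_{13}$, $G_{22}$ and $G_{31}$ have only reflections of order $2$. In $G_7$, $G_{11}$, $G_{15}$ and $G_{19}$, every orbit with $e\ge3$ has $e|\cC|=h$. In $G(d,p,n)$, such an orbit consists of the coordinate hyperplanes, and $e|\cC|=nd/p$ is one of the degrees. In each case $|I_\cC|\le1$ by Lemma~\ref{lem:strands}(a). This is our only appeal to the Shephard--Todd list, and it is not needed for Coxeter elements.

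So $N=n$, and Lemma~\ref{lem:strands}(b) applies. By \eqref{eq:nofix}, the entries of any tuple equivalent to $\bs$ are distinct.

\begin{lemma}\label{lem:ranktwo}
Let $s\ne t$ be distinguished reflections of order $e\ge3$ such that $(s,t)$ is fixed by an odd power of $\sigma$. Then $e\le5$. Moreover, for every $a\in\ZZ/e\ZZ$ there is a nonzero $b\in\{a,1-a\}$ such that $(s^b,t^b)$ is fixed by an odd power of $\sigma$.
\end{lemma}

\begin{proof}
The hypothesis is equivalent to a braid relation $sts\cdots=tst\cdots$ of odd length. Thus $s$ and $t$ do not commute, and conjugation by the common value $w$ of the two sides exchanges them. The group $\langle s,t\rangle$ acts faithfully on the plane $U$ orthogonal to $V^s\cap V^t$. Its image in $PU(2)\cong SO(3)$ is finite and contains rotations of order $e\ge3$ about two different axes. So the image is tetrahedral, octahedral or icosahedral. Hence $e\le5$, and the image is the alternating group $A_5$ if $e=5$.

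The braid relation also holds for $(s^{-1},t^{-1})$, so $b=\pm1$ has the required property. This leaves only $e=5$ and $a=3$. Put $g=wt^3$. Then $\sigma(s^3,t^3)$ is the conjugate of $(s^3,t^3)$ by $g$, so $\sigma^k$ acts on this pair as conjugation by $g^k$. Since $s^3$ and $t^3$ do not commute, $\sigma^2$ does not fix the pair, and $g^2$ is not scalar on $U$. The image of $g$ in $A_5$ therefore has order $k=3$ or $5$, and $\sigma^k$ fixes the pair.
\end{proof}

Let $\{i,j\}\subseteq I_\cC$ be an odd pair. We claim that $(M_i,M_j)$ can be \emph{re-split}, that is, replaced by any two multisets of sum $1$ with the same union. Write the old multisets as $P\sqcup Q$ and $R\sqcup S$, and the new ones as $P\sqcup R$ and $Q\sqcup S$. Then $Q$ and $R$ have the same sum $a$, while $P$ and $S$ have sum $1-a$. Use a cabled braid to make the two blocks adjacent, with products $(s,t)$ as in the definition of an odd pair, and take $b$ from Lemma~\ref{lem:ranktwo}.

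If $b=a$, arrange the entries in the order $P,Q,R,S$, and apply the odd power of $\sigma$ to the cables $Q$ and $R$. They change places, while the pair of products is again $(s^a,t^a)$. Each cable still consists of powers of a single distinguished reflection, and because $a\ne0$ these reflections are $s$ and $t$. This is the desired re-splitting. If $b=1-a$, exchange $P$ and $S$ in the same way, and then exchange the two whole blocks using the odd power of $\sigma$ that fixes $(s,t)$. In both cases, undoing the initial cabled braid proves the claim.

In particular, the multisets of an odd pair can be interchanged. By Lemma~\ref{lem:strands}(b), the $M_i$ with $i\in I_\cC$ can be permuted arbitrarily, and so any two of them can be re-split. The next lemma therefore completes the proof of the Main Theorem.

\begin{lemma}
Let $3\le e\le5$, and let $M$ be a multiset of nonzero residues modulo $e$. Any two ordered partitions of $M$ into $k$ parts of sum $1$ are connected by re-splittings of two parts at a time.
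\end{lemma}

\begin{proof}
We use induction on $k$, and may assume that $k\ge2$. It suffices to find a multiset $M_*$ of sum $1$ that, for every partition, is contained in the union of two parts. For then re-splittings make the last part equal to $M_*$, and induction applies to the other parts.

If $M$ has a submultiset of size at most $2$ with sum $1$, take that. Otherwise $1\notin M$. If $e=3$, then $M$ has at most one element, which is impossible. If $e=4$, then $M$ does not contain both $2$ and $3$. If $e=5$, then $M$ does not contain both $2$ and $4$, and contains $3$ at most once. So all but at most one of the elements of $M$ equal a single residue $a$. Every partition then has a part consisting only of copies of $a$. Take for $M_*$ the smallest number of copies of $a$ with sum $1$.
\end{proof}

\section{Arbitrary elements in the infinite family}\label{sec:family}

We now prove Theorem~\ref{thm:family}. Let $\omega=\exp(2\pi i/d)$. The group $G(d,1,n)$ consists of the monomial matrices whose nonzero entries are powers of $\omega$; the exponents, in $\ZZ/d\ZZ$, are the \emph{weights}. For $p\mid d$, the subgroup $G(d,p,n)$ consists of the elements whose total weight is divisible by $p$. A reflection is either diagonal or \emph{transposition-like}. We write $[i,j;x]$ for the transposition-like reflection with $\varepsilon_i\mapsto\omega^x\varepsilon_j$ and $\varepsilon_j\mapsto\omega^{-x}\varepsilon_i$, where the $\varepsilon_i$ are the standard basis vectors. We regard it as an edge of weight $x$ from $i$ to $j$.

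Suppose that a tuple $\bt$ of transposition-like reflections forms a connected graph on $\{1,\ldots,n\}$. Let $A(\bt)\subseteq\ZZ/d\ZZ$ be generated by the signed sums of weights around cycles. Conjugation by a diagonal matrix preserves $A(\bt)$ and can make all weights on a spanning tree zero. It follows that $\langle\bt\rangle$ contains every diagonal matrix whose weights lie in $A(\bt)$ and sum to $0$, and that $\langle\bt\rangle=G(d,d,n)$ exactly when $A(\bt)=\ZZ/d\ZZ$.

We also recall that, for $n\ge2$, a permutation with $r$ cycles is a product of $\ell$ transpositions generating $\Symm_n$ if and only if $\ell-(n+r-2)$ is even and nonnegative. Hurwitz moves commute with projection to $\Symm_n$. So Theorem~\ref{thm:K} lets us replace the underlying transpositions of a connected tuple by any generating tuple of the same length and product.

\subsection{The group $G(d,d,n)$}

\begin{lemma}\label{lem:ddn}
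Two tuples of reflections that generate $G(d,d,n)$ and have the same product $g$ and the same multiset of conjugacy classes are Hurwitz equivalent.
\end{lemma}

\begin{proof}
Let $w$ be the underlying permutation of $g$, with $r$ cycles, and let $\ell$ be the common length. In view of Theorem~\ref{thm:B}, it is enough to prove the stronger statement that $g$ and $\ell$ determine the orbit of a generating tuple $\bt$ if $\ell=n+r-2$ or $n\ge3$.

\smallskip\noindent\emph{Case 1: $\ell=n+r-2$.}
We use induction on $n$, the case $n=1$ being trivial. If $w\ne1$, relabel so that $i:=w^{-1}(n)\ne n$. We may arrange that the last entry is $[i,n;x]$ and that no other entry involves $n$. Then $g\varepsilon_i=\omega^x\varepsilon_n$, so $g$ determines $x$. Deleting this entry does not change $A(\bt)$, and induction applies in $G(d,d,n-1)$.

If $w=1$, we may arrange that $\bt=(U_2,\ldots,U_n)$, where
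\[
U_j=\big([1,j;x_j],\,[1,j;x_j+y_j]\big).
\]
The product of $U_j$ is diagonal, with weights $y_j$ at $1$ and $-y_j$ at $j$. Thus $g$ determines the $y_j$, and they generate $A(\bt)=\ZZ/d\ZZ$. A Hurwitz move inside $U_j$ adds $y_j$ to $x_j$. For $j<k$, move the cable $U_j$ next to $U_k$, apply $\sigma^2$ to these two cables, and undo the initial moves. Since all cable products are diagonal, the net effect is to conjugate each of $U_j,U_k$ by the product of the other. This adds $y_k$ to $x_j$ and $y_j$ to $x_k$.

Hence $(x_2,\ldots,x_n)$ can be translated by all the vectors $y_j\varepsilon_j$ and $y_k\varepsilon_j+y_j\varepsilon_k$. Modulo any prime dividing $d$, some $y_k$ is a unit, so their span contains $\varepsilon_k$ and then every $\varepsilon_j$. They therefore generate $(\ZZ/d\ZZ)^{n-1}$, and we can make all $x_j$ zero.

\smallskip\noindent\emph{Case 2: $\ell\ge n+r$ and $n\ge3$.}
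We show that $\bt$ is equivalent to a tuple ending in $(t,t)$, where $t$ depends only on $g$. Deleting the last entry leaves a generating tuple with product $gt$, so the result then follows by induction on $\ell$.

If $w(n)\ne n$, put $i=w^{-1}(n)$ and arrange that the last three underlying transpositions are $(i\;n)$. If $w(n)=n$, put $i=1$ and arrange that the last four are $(i\;n)$. In either case we may take the earlier ones to generate $\Symm_{n-1}$. Record the final entries $[i,n;\cdot\,]$ by their weights. On three consecutive weights with successive differences $(a,b)$, the two Hurwitz moves act by $(a,b)\mapsto(a,b-a)$ and $(a,b)\mapsto(a+b,b)$. As in \cite{LR}, the Euclidean algorithm makes the last two weights equal. The suffix is now
\[
(x,z,z)\qquad\text{or}\qquad(x,x+y,z,z),
\]
where $g$ determines $x$ in the first case and $y$ in the second.

Let $\bt_0$ be the tuple without its last two entries. It is connected, and $A(\bt_0)$ and $z-x$ together generate $\ZZ/d\ZZ$. Choose $j\notin\{i,n\}$. For $a\in A(\bt_0)$, the diagonal matrix with weights $a$ at $n$ and $-a$ at $j$ lies in $\langle\bt_0\rangle$. So by \eqref{eq:pair} we may add any element of $A(\bt_0)$ to $z$. Every generator of a quotient of $\ZZ/d\ZZ$ lifts to a generator, so we can make $z-x$ a unit. In the second case, if $d$ is even and $y$ is odd, we then add $y\in A(\bt_0)$ to $z$ if necessary to make $z$ odd.

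The suffix now generates the dihedral group containing all $[i,n;a]$. In that group the reflections form one class if $d$ is odd, and two classes, given by the parity of $a$, if $d$ is even. By Theorem~\ref{thm:B}, the suffix is equivalent to $(x,x+1,x+1)$ or $(0,y,1,1)$, respectively. These depend only on $g$.
\end{proof}

\subsection{Diagonal reflections}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Only sufficiency needs proof. Let $\bt$ and $\bt'$ have the same invariants. Entries supported on different $K$-orbits of coordinate lines commute, and $K$ is the corresponding direct product. So we may assume that there is one orbit, and that $n\ge2$, since the case $n=1$ is abelian. After conjugating both tuples by a diagonal matrix, we may assume that $\bt$ contains a spanning tree of edges of weight $0$. Replace $\ZZ/d\ZZ$ by the subgroup generated by all weights of $\bt$. Then, for a new value of $p$, we have $K=G(d,p,n)$, where the weights $b_1,\ldots,b_k$ of the diagonal entries generate $p\ZZ/d\ZZ$.

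Move the diagonal entries of both tuples to the front, with their weights in the same order. Reducing weights modulo $p$ maps $K$ onto $G(p,p,n)$ and sends these entries to the identity. Apply Lemma~\ref{lem:ddn} to the images of the remaining entries, and lift the resulting braid. We may then assume that the $j$th transposition-like entries of $\bt$ and $\bt'$ are
\[
t_j=[u_j,v_j;x_j]\quad\text{and}\quad t_j'=[u_j,v_j;x'_j],\qquad x_j\equiv x_j'\pmod p,\qquad 1\le j\le\ell .
\]
If $k=0$, then $p=d$ and we are done.

Otherwise, put $\tau_j=(u_j\;v_j)$ and $\pi_j=\tau_1\cdots\tau_{j-1}$. Let $\Gamma$ be the graph whose $j$th edge runs from $\pi_j(u_j)$ to $\pi_j(v_j)$, and let $\partial$ be its boundary map. It is connected, since the transpositions $\pi_j\tau_j\pi_j^{-1}$ generate $\Symm_n$. Let $q_i$ be the coordinate moved by the $i$th diagonal entry $\delta_i$, and view $x=(x_j)$ as a $1$-chain on $\Gamma$. The product of $\bt$ is $\tau_1\cdots\tau_\ell$ multiplied on the left by the diagonal matrix with weight vector
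\begin{equation}\label{eq:boundary}
\sum_i b_i\varepsilon_{q_i}+\partial x .
\end{equation}

Suppose that $q_i$ is an endpoint of the $j$th edge. Move $\delta_i$ to the right until it is just before $t_j$, conjugating only $\delta_i$. It then acts on coordinate $u_j$ or $v_j$. Apply $\sigma^2$ to this entry and $t_j$, and move the diagonal entry back without changing the others. As a result, $q_i$ passes to the other end of the edge, and the only other change is in $x_j$. By \eqref{eq:boundary}, this change is $-b_i$ if the edge was traversed forwards, and $b_i$ if backwards.

Since $\Gamma$ is connected, we can in this way make the diagonal entries of $\bt$ equal to those of $\bt'$. By \eqref{eq:boundary}, $x-x'$ is then a $1$-cycle with coefficients in $p\ZZ/d\ZZ$. Such a cycle can be written as $\sum_i b_i\gamma_i$ with integral cycles $\gamma_i$, and each $\gamma_i$ is represented by a closed walk based at $q_i$. Carrying each $q_i$ around its walk changes $x$ into $x'$, and so $\bt$ into $\bt'$.
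\end{proof}

\section{Exceptional groups}\label{sec:exceptional}

The Main Theorem leaves no case of the Lewis--Reiner conjecture open. We have not settled the broader conjecture of \cite[\S5]{Lewis}. By Theorem~\ref{thm:family}, what remains is the case of tuples that generate one of the $34$ exceptional groups. By the Main Theorem, one may assume that the product is not a regular element of order $d_n$. Further cases are covered by \cite{DL,MPRW}, and Wegener \cite{Wegener} has reduced the six real exceptional groups to a finite computation.

Our argument meets a specific obstacle for a regular element of order $k<d_n$. The polynomials $f_i(u)$ in Step 3 of Lemma~\ref{lem:key} may then have degree as large as $d_i/k$, so lines are replaced by a larger family of polynomial curves in $V/G$. The Chern class computation no longer forces a generic member of that family to occur, and one would need to understand the curves that meet the discriminant nontransversally.

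\begin{thebibliography}{MPRW}

\bibitem[ACV]{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[Ber]{Berger} E.~Berger, \emph{Hurwitz equivalence in dihedral groups}, Electron. J. Combin. \textbf{18} (2011), no.~1, P45.

\bibitem[Bes]{Bessis} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. (2) \textbf{181} (2015), 809--904.

\bibitem[BGP]{BGP} J.~Bryan, T.~Graber, and R.~Pandharipande, \emph{The orbifold quantum cohomology of $\CC^2/\ZZ_3$ and Hurwitz--Hodge integrals}, J. Algebraic Geom. \textbf{17} (2008), 1--28; arXiv:math/0510335.

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[DL]{DL} T.~Douvropoulos and J.~B. Lewis, \emph{Hurwitz orbits on reflection factorizations of parabolic quasi-Coxeter elements}, Electron. J. Combin. \textbf{31} (2024), no.~1, P1.27.

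\bibitem[ELSV]{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro, and A.~Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. \textbf{146} (2001), 297--327.

\bibitem[GLRS]{GLRS} G.~Gawankar, D.~Lazreq, M.~Rai, and S.~Sabar, \emph{Hurwitz actions on reflection factorizations in complex reflection group $G_6$}, arXiv:2002.05102.

\bibitem[JKK]{JKK} T.~J. Jarvis, R.~Kaufmann, and T.~Kimura, \emph{Pointed admissible $G$-covers and $G$-equivariant cohomological field theories}, Compos. Math. \textbf{141} (2005), 926--978.

\bibitem[Kap]{Kapranov} M.~M. Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$}, J. Algebraic Geom. \textbf{2} (1993), 239--262.

\bibitem[Klu]{Kluitmann} P.~Kluitmann, \emph{Hurwitz action and finite quotients of braid groups}, Contemp. Math. \textbf{78} (1988), 299--325.

\bibitem[LT]{LT} G.~I. Lehrer and D.~E. Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.

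\bibitem[Lew]{Lewis} J.~B. Lewis, \emph{A note on the Hurwitz action on reflection factorizations of Coxeter elements in complex reflection groups}, Electron. J. Combin. \textbf{27} (2020), no.~2, P2.54.

\bibitem[LR]{LR} J.~B. Lewis and V.~Reiner, \emph{Circuits and Hurwitz action in finite root systems}, New York J. Math. \textbf{22} (2016), 1457--1486.

\bibitem[LW]{LW} J.~B. Lewis and J.~Wang, \emph{The Hurwitz action in complex reflection groups}, Comb. Theory \textbf{2} (2022); arXiv:2105.08104.

\bibitem[Loo]{Looijenga} E.~Looijenga, \emph{The complement of the bifurcation variety of a simple singularity}, Invent. Math. \textbf{23} (1974), 105--116.

\bibitem[MPRW]{MPRW} T.~Minnick, C.~Pirillo, S.~Racile, and Y.~Wang, \emph{Hurwitz equivalence of reflection factorizations in $G_7$}, arXiv:2110.08371.

\bibitem[Mum]{Mumford} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and geometry, Vol.~II, Birkh\"auser, 1983, 271--328.

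\bibitem[Pet]{Peterson} Z.~Peterson, \emph{Hurwitz transitivity of longer reflection factorizations in $G_4$ and $G_5$}, arXiv:1808.01268.

\bibitem[RRS]{RRS} V.~Reiner, V.~Ripoll, and C.~Stump, \emph{On non-conjugate Coxeter elements in well-generated reflection groups}, Math. Z. \textbf{285} (2017), 1041--1062.

\bibitem[Rip]{Ripoll} V.~Ripoll, \emph{Orbites d'Hurwitz des factorisations primitives d'un \'el\'ement de Coxeter}, J. Algebra \textbf{323} (2010), 1432--1453.

\bibitem[Spr]{Springer} T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[Weg]{Wegener} P.~Wegener, \emph{Hurwitz equivalence of reflection factorizations in types $B$ and $D$}, arXiv:2609.27060.

\bibitem[WY]{WY} P.~Wegener and S.~Yahiatene, \emph{A note on non-reduced reflection factorizations of Coxeter elements}, Algebr. Comb. \textbf{3} (2020), 465--469.

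\end{thebibliography}

\end{document}
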